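\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\LR}{\operatorname{LR}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\lr}[2]{c_{\,#1}^{\,#2}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\blk}[4]{\left[\begin{smallmatrix}#1&#2\\ #3&#4\end{smallmatrix}\right]}

\begin{document}

\title[Singular values, tensor squares, and a trace minimum]
{Singular values, tensor squares,\\ and a trace minimum}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{Primary 15A42. Secondary 05E05, 14M15, 15A18.}

\begin{abstract}
We give a short proof of the theorem of Fomin, Fulton, Li, and Poon on
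the singular values of a matrix and of its off-diagonal blocks. The
necessity of their inequalities comes from splitting a tensor square,
twice. The sufficiency comes from minimizing $\tr C^2(A+B)^{-1}$.
Neither domino tableaux nor the solution of Horn's problem is used.
\end{abstract}

\maketitle

\section*{Introduction}

Suppose that a square matrix $Z=\blk{*}{X}{Y}{*}$ has singular values
$\gamma_1\geq\cdots\geq\gamma_n$, and that both $X$ and $Y$ have
singular values $s_1\geq\cdots\geq s_p$. Fomin, Fulton, Li, and
Poon~\cite{FFLP} showed that the only constraints on these numbers are
the inequalities
\[
2\sum_{k\in K}s_k\leq\sum_{i\in I}\gamma_{2i-1}+\sum_{j\in J}\gamma_{2j}
\]
indexed by nonvanishing Littlewood-Richardson coefficients. They also
showed that every solution is realized by a real symmetric matrix whose
eigenvalues alternate in sign.

Each half of their proof rests on a substantial theorem. Necessity uses
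the domino tableau rule of Carr\'e and Leclerc~\cite{CL}, followed by an
injection between two sets of such tableaux. Sufficiency uses Klyachko's
theorem on sums of Hermitian matrices~\cite{Kl}, its real
form~\cite{Fu1}, and its extension to the relation
$C\leq A+B$~\cite{Fu2}, followed by an induction based on~\cite{LP}.

We prove the whole theorem without these results. The tableaux are
replaced by a classical bound on the multiplicities in a tensor square,
which takes a paragraph to prove and is then applied twice. The
existence theorems and the induction are replaced by the first and
second derivative tests for one rational function on a compact set of
real matrices.

The only facts taken from the literature are textbook properties of
Schur polynomials and of Schubert varieties. They are stated at the
beginning of Sections~\ref{sec:squares} and~\ref{sec:schubert}.

\section{Inequalities for off-diagonal blocks}

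\begin{definition}
A set $I=\{i_1<\cdots<i_r\}$ of positive integers determines the
partition $\lambda(I)=(i_r-r,\dots,i_1-1)$. For $1\leq r\leq p$, we
write $(I,J,K)\in\LR_r^p$ if $I$, $J$, $K$ are $r$-element subsets of
$\{1,\dots,p\}$ and the Littlewood-Richardson coefficient
$\lr{\lambda(I)\,\lambda(J)}{\lambda(K)}$ is not zero.
\end{definition}

A star denotes the conjugate transpose, and $[A,B]=AB-BA$. For Hermitian
matrices, $A\leq B$ means that $B-A$ is positive semidefinite.

\subsection{Main result}

We prove the following statement, which is \cite[Theorem~1.2]{FFLP}.

\begin{theorem}[Fomin, Fulton, Li, Poon]
\label{th:main}
Fix integers $p\geq1$ and $n\geq2p$, and real numbers
$\gamma_1\geq\cdots\geq\gamma_n\geq0$ and $s_1\geq\cdots\geq s_p\geq0$.
Consider the complex $n$ by $n$ matrices $Z=\blk{*}{X}{Y}{*}$ in which
the $p$ by $n-p$ block $X$ and the $n-p$ by $p$ block $Y$ both have
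singular values $s_1,\dots,s_p$. These four conditions are equivalent:
\begin{itemize}
\item[(a)] Some such $Z$ has singular values $\gamma_1,\dots,\gamma_n$.
\item[(b)] Some such $Z$ is real symmetric and has singular values
$\gamma_1,\dots,\gamma_n$.
\item[(c)] Some such $Z$ is real symmetric and has eigenvalues
$\gamma_1,-\gamma_2,\dots,(-1)^{n-1}\gamma_n$.
\item[(d)] For every $r\leq p$ and every $(I,J,K)\in\LR_r^p$,
\begin{equation}
\label{eq:main}
2\sum_{k\in K}s_k\leq\sum_{i\in I}\gamma_{2i-1}+\sum_{j\in J}\gamma_{2j}.
\end{equation}
\end{itemize}
\end{theorem}

The versions of (a) for Hermitian and for complex symmetric matrices lie
between (b) and~(a), so they are equivalent to (d) as well.

\subsection{Sums of matrices}

We need two statements about sums. The first is the well-known easy half
of Horn's problem (see \cite{HR,Fu1}).

\begin{lemma}
\label{lem:horn}
Let $A$ and $B$ be Hermitian $m$ by $m$ matrices, and let $(a_i)$,
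$(b_j)$, $(c_k)$ be the eigenvalues of $A$, $B$, $A+B$ in weakly
decreasing order. If $(I,J,K)\in\LR_r^m$, then
\begin{equation}
\label{eq:horn}
\sum_{k\in K}c_k\leq\sum_{i\in I}a_i+\sum_{j\in J}b_j.
\end{equation}
\end{lemma}

The second is a converse.

\begin{proposition}
\label{pr:T}
Let $a$, $b$, $c$ be weakly decreasing sequences of $p$ nonnegative
numbers that satisfy \eqref{eq:horn} for all $r\leq p$ and all
$(I,J,K)\in\LR_r^p$. Then there are real symmetric $p$ by $p$ matrices
$A$, $B$, $T$ such that $0\leq T\leq1$, the matrix $T$ commutes with $A$
and~$B$, and the eigenvalues of $A$, $B$, $T(A+B)$ are $a$, $b$, $c$,
respectively.
\end{proposition}

\subsection{A bound for Littlewood-Richardson coefficients}

As in~\cite{FFLP}, put
\[
\tau(I,J)=\{2i-1\mid i\in I\}\cup\{2j\mid j\in J\}.
\]

\begin{lemma}
\label{lem:square}
If $I$ and $J$ are $r$-element sets of positive integers, and $\nu$ is a
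partition with at most $2r$ parts, then
\[
\lr{\lambda(I)\,\lambda(J)}{\nu}\leq\lr{\nu\,\nu}{\lambda(\tau(I,J))}.
\]
\end{lemma}

Notice that $\nu$ moves from the upper position to the lower ones, so a
second application will move it back.

\subsection{Proof of Theorem~\ref{th:main} from these three statements}
\label{sec:deduction}

Clearly (c)$\Rightarrow$(b)$\Rightarrow$(a).

\smallskip

(a)$\Rightarrow$(d):
Given $(I,J,K)\in\LR_r^p$, put $F=\tau(I,J)$ and $G=\tau(K,K)$. These
are $2r$-element subsets of $\{1,\dots,2p\}$. Apply
Lemma~\ref{lem:square} first to $I$, $J$, $\lambda(K)$, and then to $K$,
$K$, $\lambda(F)$:
\begin{equation}
\label{eq:twice}
0<\lr{\lambda(I)\,\lambda(J)}{\lambda(K)}
\leq\lr{\lambda(K)\,\lambda(K)}{\lambda(F)}
\leq\lr{\lambda(F)\,\lambda(F)}{\lambda(G)}.
\end{equation}
Hence $(F,F,G)\in\LR_{2r}^{2n}$.

Let $D=\blk{1}{0}{0}{-1}$, with diagonal blocks of sizes $p$ and $n-p$.
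In the identity
\[
Z+(-DZD)=\begin{bmatrix}0&2X\\2Y&0\end{bmatrix},
\]
each summand has singular values $\gamma_1,\dots,\gamma_n$, while the
$2p$ largest singular values of the sum are
$2s_1,2s_1,\dots,2s_p,2s_p$. The map $W\mapsto\blk{0}{W}{W^*}{0}$ is
additive, and it sends $W$ to a Hermitian matrix whose $n$ largest
eigenvalues are the singular values of~$W$. So Lemma~\ref{lem:horn}, for
the triple $(F,F,G)$, gives
$4\sum_{k\in K}s_k\leq2\sum_{f\in F}\gamma_f$. This is~\eqref{eq:main}.

\smallskip

(d)$\Rightarrow$(c):
Apply Proposition~\ref{pr:T} with $a_i=\gamma_{2i-1}$,
$b_j=\gamma_{2j}$, and $c_k=2s_k$. Put $\Theta=\frac12\arcsin T$ and
$S=\frac12T(A+B)$. The matrix $S$ is symmetric, with eigenvalues, and
hence singular values, $s_1,\dots,s_p$. Since $\Theta$ commutes with $A$
and~$B$,
\begin{equation}
\label{eq:rotation}
\begin{bmatrix}\cos\Theta&-\sin\Theta\\ \sin\Theta&\cos\Theta\end{bmatrix}
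\begin{bmatrix}A&0\\0&-B\end{bmatrix}
\begin{bmatrix}\cos\Theta&\sin\Theta\\-\sin\Theta&\cos\Theta\end{bmatrix}
=\begin{bmatrix}*&S\\S&*\end{bmatrix}.
\end{equation}
This is an orthogonal conjugation, so the result is real symmetric with
eigenvalues $\gamma_1,-\gamma_2,\dots,\gamma_{2p-1},-\gamma_{2p}$. Its
direct sum with the diagonal matrix with entries $(-1)^{i-1}\gamma_i$,
for $2p<i\leq n$, satisfies~(c).
\qed

\begin{example}
For $(I,J,K)=(\{2\},\{1\},\{2\})$ we get $F=\{2,3\}$ and $G=\{3,4\}$.
The chain \eqref{eq:twice} reads
$0<\lr{(1)\,(0)}{(1)}\leq\lr{(1)\,(1)}{(1,1)}\leq\lr{(1,1)\,(1,1)}{(2,2)}$,
and it yields $2s_2\leq\gamma_2+\gamma_3$.
\end{example}

\subsection{Comparison with earlier work}

The passage from $(F,F,G)$ to \eqref{eq:main} is taken from~\cite{FFLP}.
The rotation \eqref{eq:rotation}, on each eigenspace of~$T$, is due to
Li and Poon~\cite{LP}.

The inequality between the first and last coefficients in
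\eqref{eq:twice} is \cite[Proposition~1.19]{FFLP}. It is proved there
with domino tableaux, as is a related inequality of Chenciner and
Leclerc~\cite{ChL}. Lemma~\ref{lem:square} itself is not new. It follows
from Littlewood's formula for a Schur polynomial in squared
variables~\cite{Li}, whose application to symmetric and exterior squares
is well known; see \cite{CL} and \cite[Section~5.2]{Le}. What we have
not seen elsewhere is that two uses of the lemma give the inequality
of~\cite{FFLP}.

Once $\RR^p$ is split into eigenspaces of~$T$, Proposition~\ref{pr:T} is
essentially the real form of the implication (i)$\Rightarrow$(iv) in
\cite[Proposition~3.1]{FFLP}, which is deduced there from
\cite{Kl,Fu2}. Our direct proof draws on several known ideas.
Horn~\cite{H} already found common invariant subspaces by
differentiation, and minimizing the norm of a moment map is a standard
tool since Kirwan~\cite{Ki}. Vergne and Walter~\cite{VW} obtain an
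infinitesimal condition on the facets of a moment cone from a Hessian,
and Paradan~\cite{P1} describes real moment polytopes by such
conditions. Lemma~\ref{lem:transversal} below is a form of the tangent
space criterion used by Belkale~\cite{B}. Our contribution is the choice
of the function $\tr C^2(A+B)^{-1}$, whose minimum produces the
matrix~$T$ in one step.

Paradan~\cite{P2} treats blocks $X$ and $Y$ with arbitrary singular
values by means of the O'Shea-Sjamaar theorem. That method leads to a
different, highly redundant, list of inequalities.

\subsection{Plan of the remaining sections}

Lemma~\ref{lem:square} is proved in Section~\ref{sec:squares}.
Section~\ref{sec:schubert} proves Lemma~\ref{lem:horn} and the tangent
space criterion. Proposition~\ref{pr:T} is proved in
Section~\ref{sec:minimum}.

\section{Tensor squares and Littlewood-Richardson coefficients}
\label{sec:squares}

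We denote Schur polynomials by $\chi_\lambda$. For $x=(x_1,\dots,x_m)$,
let $\Delta(x)=\det(x_k^{\ell-1})$ and $x^2=(x_1^2,\dots,x_m^2)$. We use
three standard facts; see \cite[Sections~I.3 and~I.5]{M} and
\cite[Chapter~8]{Fu0}.
\begin{itemize}
\item[(S1)] If $F=\{f_1<\cdots<f_m\}$, then
$\Delta(x)\chi_{\lambda(F)}(x)=\det(x_k^{f_\ell-1})$. Thus the
coefficient of $\chi_{\lambda(F)}$ in a symmetric polynomial $\varphi$
equals the coefficient of $\prod x_k^{f_k-1}$ in the alternating
polynomial $\Delta\varphi$.
\item[(S2)] $\chi_\lambda\chi_\mu=\sum_\nu\lr{\lambda\,\mu}{\nu}\chi_\nu$
and
$\chi_\nu(y,z)=\sum_{\lambda,\mu}\lr{\lambda\,\mu}{\nu}\chi_\lambda(y)\chi_\mu(z)$.
\item[(S3)] The $\chi_\nu(x)$, for $\nu$ with at most $m$ parts, are the
characters of the irreducible polynomial representations $V_\nu$ of
$GL_m(\CC)$.
\end{itemize}

\begin{proof}[Proof of Lemma~\ref{lem:square}]
Put $F=\tau(I,J)$ and $x=(y_1,\dots,y_r,z_1,\dots,z_r)$, and let $d$ be
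the coefficient of $\chi_{\lambda(F)}(x)$ in $\chi_\nu(x^2)$. The
symmetric and exterior squares of $V_\nu$ have characters
$\frac12\bigl(\chi_\nu(x)^2\pm\chi_\nu(x^2)\bigr)$. They therefore
contain $V_{\lambda(F)}$ with multiplicities
$\frac12\bigl(\lr{\nu\,\nu}{\lambda(F)}\pm d\bigr)$, and so
$|d|\leq\lr{\nu\,\nu}{\lambda(F)}$.

By (S1), $d$ is, up to sign, the coefficient of
$\prod y_k^{2i_k-2}z_k^{2j_k-1}$ in $\Delta(y,z)\chi_\nu(y^2,z^2)$. A
term of the determinant $\Delta(y,z)$ can contribute only if it is even
in each $y_k$ and odd in each~$z_k$. The sum of all such terms is
$\pm z_1\cdots z_r\,\Delta(y^2)\Delta(z^2)$. Hence $d$ is, up to sign,
the coefficient of $\prod y_k^{i_k-1}z_k^{j_k-1}$ in
$\Delta(y)\Delta(z)\chi_\nu(y,z)$. By (S2) and~(S1), that coefficient is
$\lr{\lambda(I)\,\lambda(J)}{\nu}$.
\end{proof}

\section{Schubert varieties}
\label{sec:schubert}

Let $u=(u_1,\dots,u_m)$ be a basis of $\CC^m$, and let
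$I\subset\{1,\dots,m\}$ have $r$ elements. Let $\Omega_I^+(u)$ be the
set of $r$-dimensional subspaces that have a basis $(e_i)_{i\in I}$ with
$e_i\in\langle u_i,\dots,u_m\rangle$. Define $\Omega_I^-(u)$ in the same
way, with $e_i\in\langle u_1,\dots,u_i\rangle$. These are Schubert
varieties. Their classes are $\sigma_{\lambda(I)}$ and
$\sigma_{\lambda(I)^\vee}$, where $\vee$ denotes the complementary
partition in the $r$ by $m-r$ rectangle. We use two standard facts about
the intersection
\begin{equation}
\label{eq:intersection}
\Omega_I^+(u)\cap\Omega_J^+(v)\cap\Omega_K^-(w).
\end{equation}
Here $K'\leq K$ means that $k'_\ell\leq k_\ell$ for $1\leq\ell\leq r$.
\begin{itemize}
\item[(G1)] If $(I,J,K)\in\LR_r^m$, then \eqref{eq:intersection} is
nonempty for all bases $u$, $v$, $w$.
\item[(G2)] If \eqref{eq:intersection} is nonempty for all $(u,v,w)$ in
some nonempty open set (in the usual topology), then
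$(I,J,K')\in\LR_r^m$ for some $K'\leq K$.
\end{itemize}
Indeed, the product of the three classes is
$\sum_\nu\lr{\lambda(I)\,\lambda(J)}{\nu}\sigma_\nu\sigma_{\lambda(K)^\vee}$.
The class $\sigma_\nu\sigma_{\lambda(K)^\vee}$ is that of a point for
$\nu=\lambda(K)$, and it vanishes unless $\nu\subset\lambda(K)$
\cite[Section~9.4]{Fu0}. A nonzero product forces the varieties to meet.
A zero product makes \eqref{eq:intersection} empty for a dense set of
triples of bases, by Kleiman's theorem on general
translates~\cite{Kle}.

\begin{proof}[Proof of Lemma~\ref{lem:horn}]
Let $u$, $v$, $w$ be orthonormal eigenbases of $A$, $B$, $A+B$, in the
order of the eigenvalues. By (G1), there is a subspace $L$
in~\eqref{eq:intersection}. By the Gram-Schmidt process, $L$ has an
orthonormal basis $(e_i)_{i\in I}$ with
$e_i\in\langle u_i,\dots,u_m\rangle$. If $P$ is the orthogonal
projection onto~$L$, then $\tr PA=\sum e_i^*Ae_i\leq\sum_{i\in I}a_i$.
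In the same way, $\tr PB\leq\sum_{j\in J}b_j$ and
$\tr P(A+B)\geq\sum_{k\in K}c_k$.
\end{proof}

\begin{lemma}
\label{lem:transversal}
Let $u$, $v$, $w$ be orthonormal bases of $\RR^p$ such that
$(u_i)_{i\in I}$, $(v_j)_{j\in J}$, and $(w_k)_{k\in K}$ span the same
subspace~$L$, of dimension $r\geq1$. Suppose that the matrices
\begin{equation}
\label{eq:list}
\begin{aligned}
u_iu_{i'}^*&\qquad(i\in I,\ i'\notin I,\ i'<i),\\
v_jv_{j'}^*&\qquad(j\in J,\ j'\notin J,\ j'<j),\\
w_kw_{k'}^*&\qquad(k\in K,\ k'\notin K,\ k'>k)
\end{aligned}
\end{equation}
together form a linearly independent list. Then $(I,J,K')\in\LR_r^p$ for
some $K'\leq K$.
\end{lemma}

\begin{proof}
The subspaces of $\CC^p$ near $L_\CC$ are graphs of linear maps
$\phi\colon L_\CC\to L_\CC^\perp$. Such a graph has the basis
$(u_i+\phi u_i)_{i\in I}$. So it lies in $\Omega_I^+(u)$ if
$u_{i'}^*\phi u_i=0$ for the pairs in the first line of~\eqref{eq:list}.
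The other two lines give equations for $\Omega_J^+(v)$ and
$\Omega_K^-(w)$ in the same way. By hypothesis, all these linear
equations on $\phi$ are independent over~$\RR$, and hence over~$\CC$.
Now translate the three sets of equations by three elements of
$GL_p(\CC)$ close to the identity. By the implicit function theorem,
they still have a common solution. Thus \eqref{eq:intersection} is
nonempty for all triples of bases near $(u,v,w)$, and (G2) applies.
\end{proof}

\section{Proof of Proposition~\ref{pr:T}}
\label{sec:minimum}

We may assume that $a$ and $b$ are strictly decreasing and positive.
Indeed, adding $\varepsilon/i$ to $a_i$ and to $b_i$, with
$\varepsilon>0$, preserves~\eqref{eq:horn}. The resulting triples
$(A,B,T)$ stay bounded as $\varepsilon\to0$, and any limit point has the
required properties.

The triples of real symmetric matrices with eigenvalues $a$, $b$, $c$
form a compact set. Choose a triple $(A,B,C)$ in this set that minimizes
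\[
\Phi(A,B,C)=\tr C^2(A+B)^{-1}.
\]
Put $M=A+B$, which is positive definite, and $T=CM^{-1}$. Then
$T(A+B)=C$ has eigenvalues~$c$. We must show that $T$ is symmetric, that
it commutes with $A$ and~$B$, and that $0\leq T\leq1$.

\subsection{The first derivative}
\label{sec:first}

A symmetric matrix $H$ keeps its eigenvalues along the curve
\begin{equation}
\label{eq:curve}
\exp(x\xi)\,H\exp(-x\xi)
=H+x[\xi,H]+\tfrac12x^2[\xi,[\xi,H]]+O(x^3),
\end{equation}
where $\xi$ is real and skew-symmetric. If $W$ is symmetric and
$\tr W[\xi,H]=\tr\xi[H,W]$ vanishes for all such~$\xi$, then the
skew-symmetric matrix $[H,W]$ is zero.

Moving $C$ along \eqref{eq:curve} therefore shows that $C^2$ commutes
with~$M^{-1}$. Since $C\geq0$, it follows that $C$ commutes with~$M$.
Hence $T$ is symmetric, $T\geq0$, and for small~$N$,
\begin{equation}
\label{eq:gradient}
\tr C^2(M+N)^{-1}=\tr C^2M^{-1}-\tr T^2N+O(\|N\|^2).
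\end{equation}
Moving $A$ or $B$ now shows that $T^2$, and so~$T$, commutes with $A$
and~$B$. These conclusions hold at every minimum of~$\Phi$.

\subsection{The top eigenspace}
\label{sec:top}

Let $t$ be the largest eigenvalue of~$T$, let $L$ be its eigenspace, and
let $r=\dim L$. It remains to prove that $t\leq1$.

There are orthonormal bases $u$, $v$, $w$ of $\RR^p$, each consisting of
eigenvectors of~$T$, such that
\[
Au_i=a_iu_i,\qquad Bv_j=b_jv_j,\qquad Cw_k=c_kw_k,\qquad Mw_k=m_kw_k
\]
for some numbers $m_k>0$. Define $I$, $J$, $K$ by requiring that each of
$(u_i)_{i\in I}$, $(v_j)_{j\in J}$, $(w_k)_{k\in K}$ span~$L$.

We have $\Phi=\sum c_k^2/m_k$. If $c_k>c_\ell$ and $m_k<m_\ell$, then
exchanging these two eigenvalues of $C$ would lower~$\Phi$. So, after
reordering $w$ within the eigenspaces of~$C$, we may assume that
$m_1\geq\cdots\geq m_p$. Moreover,
\begin{equation}
\label{eq:strict}
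m_k>m_{k'}\qquad\text{if $k\in K$, $k'\notin K$, and $k'>k$.}
\end{equation}
Otherwise every rotation $U$ in the plane of $w_k$ and $w_{k'}$ would
commute with~$M$. Then $(A,B,UCU^*)$ would also be a minimum, so $A$
would commute with $UTU^*$ and preserve~$UL$. But there are infinitely
many subspaces~$UL$, and a matrix with distinct eigenvalues preserves
only finitely many subspaces.

\subsection{The second derivative}

We claim that the matrices \eqref{eq:list} are linearly independent.
Suppose that $R_1+R_2+R_3=0$, where $R_\ell$ is a real linear
combination of the matrices in line $\ell$ of~\eqref{eq:list}. Put
$(H_1,H_2,H_3)=(A,B,-M)$, so that $H_1+H_2+H_3=0$.

Write $R_1=\sum\alpha_{ii'}u_iu_{i'}^*$ and $Tu_{i'}=t_{i'}u_{i'}$, and
define a skew-symmetric matrix
\[
\xi_1=\sum\frac{\alpha_{ii'}}{a_{i'}-a_i}\,(u_iu_{i'}^*-u_{i'}u_i^*).
\]
Then $[\xi_1,H_1]=R_1+R_1^*$, and the number
$q_1=\tr T^2[\xi_1,[\xi_1,H_1]]$ is given by
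\[
q_1=\tr\,[T^2,\xi_1](R_1+R_1^*)
=2\sum\alpha_{ii'}^2\,\frac{t^2-t_{i'}^2}{a_{i'}-a_i}.
\]
Each fraction is positive, because $i'\notin I$ and $i'<i$. Thus
$q_1\geq0$, with equality only if all the coefficients of $R_1$ vanish.
Define $\xi_2$, $q_2$ and $\xi_3$, $q_3$ by the same formulas, using
$H_2$ with the basis $v$, and $H_3$ with the basis~$w$. The denominators
are now $b_{j'}-b_j$ and $m_k-m_{k'}$. These are positive, the latter
by~\eqref{eq:strict}, so the same conclusions hold.

Let $U_\ell=\exp(x\xi_\ell)$. When the three expansions \eqref{eq:curve}
are added, the constant and linear terms cancel:
\[
U_1AU_1^*+U_2BU_2^*-U_3MU_3^*=x^2E+O(x^3),
\qquad E=\tfrac12\sum_\ell[\xi_\ell,[\xi_\ell,H_\ell]].
\]
Since $U_3=1+O(x)$, this can be written as
\[
U_1AU_1^*+U_2BU_2^*=U_3\bigl(M+x^2E+O(x^3)\bigr)U_3^*.
\]
By~\eqref{eq:gradient},
\[
\Phi(U_1AU_1^*,\,U_2BU_2^*,\,U_3CU_3^*)
=\Phi(A,B,C)-\tfrac12x^2(q_1+q_2+q_3)+O(x^3).
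\]
Minimality forces $q_1=q_2=q_3=0$. So the linear relation is trivial, as
claimed.

\subsection{Conclusion}

By Lemma~\ref{lem:transversal}, $(I,J,K')\in\LR_r^p$ for some
$K'\leq K$. The hypothesis \eqref{eq:horn} for this triple gives
\[
t\,\tr(M|_L)=\tr(C|_L)=\sum_{k\in K}c_k\leq\sum_{k\in K'}c_k
\leq\sum_{i\in I}a_i+\sum_{j\in J}b_j=\tr(M|_L).
\]
Since $\tr(M|_L)>0$, we get $t\leq1$. This proves
Proposition~\ref{pr:T}, and completes the proof of
Theorem~\ref{th:main}.
\qed

\begin{remark}
If $\sum c_k=\sum a_i+\sum b_j$, then $(1-T)(A+B)$ is positive
semidefinite with trace zero, so $A+B$ itself has eigenvalues~$c$. Thus
the argument also proves Klyachko's theorem~\cite{Kl} for two summands,
with real symmetric matrices.
\end{remark}

\end{document}
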